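\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\alg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\card}[1]{|#1|}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\QVar}{\mathbf{QVar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\red}{red}
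\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Dualizability of finite Abelian algebras is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is \emph{Abelian} if it satisfies the term condition. Gillibert, and independently Kearnes and Szendrei, proved that a finite Abelian algebra is dualizable provided that it generates a congruence-modular variety. Without this proviso the statement is false.

We characterize the dualizable finite Abelian algebras of finite signature, with no assumption on the variety. The characterization consists of three conditions, which can be checked by an algorithm. When they hold, the compatible relations of one computable arity dualize the algebra.

The algebra may also carry finitely many arbitrary relations. Hence the result also solves the decidability problem for dualizability of finite relational structures, and in particular of finite graphs.
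\end{abstract}

\maketitle

\section{Introduction}

Let $\bA$ be a finite algebra or, more generally, a finite structure with operations and relations. A relation on $A$ is \emph{compatible} if it is the universe of a substructure of a finite power of $\bA$. A family of compatible relations, together with the discrete topology, forms an \emph{alter-ego} $\BA$ of $\bA$. One often allows partial operations in $\BA$ as well; for our purposes they can be replaced by their graphs.

Let $\QVar\bA$ be the class of structures that embed into a power of $\bA$. For $\bB$ in this class, the set $\bB^*=\Hom(\bB,\bA)$ inherits relations and a topology from $\BA^B$, and each $b\in B$ gives a continuous morphism $\bB^*\to\BA$, $h\mapsto h(b)$, called an \emph{evaluation}. If there are never any other continuous morphisms $\bB^*\to\BA$, then $\BA$ \emph{dualizes} $\bA$, and $\bA$ is said to be \emph{dualizable}.

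The central problems of the theory are to determine which finite algebras are dualizable, and whether an algorithm can recognize them (see \cite[Problems 2.2 and 2.3]{H} and \cite{PD}). In congruence-distributive varieties dualizability amounts to the existence of a near-unanimity term \cite{DW,DHM}, which is decidable by a theorem of Mar\'oti \cite{Ma}. At the opposite end of commutator theory lie the Abelian algebras. For these the following is proved in \cite{G} and \cite{KS}.

\begin{theorem*}[Gillibert; Kearnes and Szendrei]
If a finite Abelian algebra lies in a congruence-modular variety, then it is dualizable.
\end{theorem*}

Gillibert also bounds the arity of the relations needed, and Bentz, Gillibert, and Sequeira obtain a strong duality in \cite{BGS}. These proofs rest on the fact that modularity supplies a term $x-y+z$, which is at the same time a morphism $\bA^3\to\bA$.

The class of all Abelian algebras is much larger. It contains the unary algebras, the strongly Abelian algebras, and all subalgebras of reducts of modules. Here dualizability behaves erratically. It can fail for a three-element unary algebra, by Clark, Davey, and Pitkethly \cite{CDP}, and Pitkethly proves the following in \cite{P1}.

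\begin{theorem*}[Pitkethly]
There is an infinite ascending chain of finite unary algebras that are alternately dualizable and non-dualizable.
\end{theorem*}

Relational structures, to which the theory was extended in \cite{D}, are no better behaved: Johansen finds in \cite{Jo} arbitrarily long alternating chains of graphs.

In this paper we solve both problems for Abelian algebras and for relational structures at once. Call a structure \emph{Abelian} if its operations form an Abelian algebra; nothing is required of its relations.

\begin{theorem*}
There is an algorithm that decides whether a finite Abelian structure $\bA$ of finite signature is dualizable. Moreover one can compute from $\bA$ an integer $k$ such that, if $\bA$ is dualizable, then its $k$-ary compatible relations dualize it.
\end{theorem*}

We first show that each term of $\bA$ is a term of bounded arity followed by a sum in an Abelian permutation group. Consequently each member of $\QVar\bA$ is covered by Abelian groups, which we call \emph{cells}, each depending on boundedly many parameters. Theorem~\ref{T:main} states that $\bA$ is dualizable exactly when three conditions hold. The \emph{exchange condition} lets one choose the parameters of a cell independently of each other. The \emph{doubling condition} asks for morphisms $\bA^3\to\bA$ that resemble $x+y-z$ on two given points of a cell. These two are what remains of the two roles of the affine term. The \emph{word condition} is vacuous for affine algebras; it asks for morphisms to $\bA$ from a finite structure made of words. For relational structures it is the only condition, and Corollary~\ref{C:relational} states it in a simple form. As a further application, every finite Alexander quandle is dualizable. Our value of $k$ is enormous compared with the bound of \cite{G} for affine algebras, and we do not treat full or strong duality.

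Several ideas are borrowed. Necessity is proved by the ghost element method (see \cite{CD,DILM}), in which Jackson \cite{Ja} has already used incidence geometries. The use of a Ramsey theorem to make morphisms canonical, and so to reach a finite test, follows Bodirsky, Pinsker, and Tsankov \cite{BPT}. Our structure of words is an ordered variant of the structure of subsets of Feder and Vardi \cite{FV}. That a finite Abelian algebra has few terms goes back to Berman and McKenzie \cite{BMc}. Lemma~\ref{L:sums} takes the place of the factorization of morphisms through a bounded power in \cite{G}.

\section{Basic concepts}

We use \cite{CD} as a general reference, and \cite{D} for structures. All signatures are finite. Constants are regarded as constant unary operations. Substructures are nonempty and carry the induced relations. We set $[m]=\set{1,\dots,m}$ and $\NN=\set{1,2,\dots}$. A constant function with value $c$ is written $\overline c$, and $\pr_i$ is the $i$-th projection.

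\begin{definition}
A structure is \emph{Abelian} if, for every term $p$ and all tuples $\vec a,\vec b,\vec c,\vec d$ of suitable lengths, it satisfies the \emph{term condition}
\[
p(\vec a,\vec c)=p(\vec b,\vec c)\ \Longrightarrow\ p(\vec a,\vec d)=p(\vec b,\vec d)\,.
\]
\end{definition}

Throughout, $\bA$ is a finite Abelian structure and $N=\card A!$. Every member of $\QVar\bA$ is Abelian and locally finite.

A map $\alpha\colon\bB^*\to A$ is \emph{$k$-local} if it agrees with an evaluation on each set of at most $k$ elements of $\bB^*$. This is equivalent to preserving all $k$-ary compatible relations, since the image of a morphism $\bB\to\bA^k$ is such a relation. So if $\bA$ is dualizable, then a continuous map that is $k$-local for all $k$ is an evaluation. For a morphism $h=(h_1,\dots,h_e)$ from $\bB$ to a substructure of $\bA^e$ we write $\alpha(h)=(\alpha(h_1),\dots,\alpha(h_e))$. If $\alpha$ is $e$-local, then $\alpha(h)\in h(B)$.

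The next lemma is the Duality Compactness Theorem of Willard and Z\'adori (see \cite[2.2.11]{CD}). We recall the proof, as we need it for structures.

\begin{lemma}\label{L:compact}
Suppose that, for each finite $\bB\in\QVar\bA$, every $k$-local map $\bB^*\to A$ is an evaluation. Then the $k$-ary compatible relations dualize $\bA$.
\end{lemma}

\begin{proof}
Let $\bB\in\QVar\bA$ and let $\alpha\colon\bB^*\to A$ be continuous and $k$-local. Then $\alpha(h)$ depends only on the restriction of $h$ to some finite $B_0\subseteq B$. By compactness there is a finite substructure $\bB_1$ containing $B_0$ such that, for every $\bC\le\bA^k$, each morphism $\bB_1\to\bC$ agrees on $B_0$ with a morphism $\bB\to\bC$. Hence there is a map $\alpha_1\colon\bB_1^*\to A$ such that $\alpha_1(h_1)=\alpha(h)$ whenever $h_1$ and $h$ agree on $B_0$. Taking for $\bC$ the image of a morphism $\bB_1\to\bA^k$, we see that $\alpha_1$ is $k$-local. So $\alpha_1$ is the evaluation at some $b\in B_1$, and so is $\alpha$.
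\end{proof}

We use the ghost element method in the following form.

\begin{lemma}\label{L:ghost}
Assume that $\bA$ is dualizable. Let $\bC\in\QVar\bA$, let $\bB\le\bC^I$, let $F\subseteq B$ be finite, and let $g\in C^I$. Suppose that sets $L(h)\subseteq B$, for $h\in\bB^*$, satisfy the following.
\begin{enumerate}
\item Any finitely many of the sets $L(h)$ have a common element.
\item If $h$ and $h'$ agree on $F$, then $h(a)=h'(a')$ for all $a\in L(h)$ and $a'\in L(h')$.
\item For all $i\in I$ and $\varphi\in\bC^*$, some $a\in L(\varphi\circ\pr_i)$ satisfies $a(i)=g(i)$.
\end{enumerate}
Then $g\in B$.
\end{lemma}

\begin{proof}
Put $\alpha(h)=h(a)$, where $a\in L(h)$. By (1) and (2) this map is well-defined, continuous, and $k$-local for all $k$. So it is the evaluation at some $b\in B$. By (3) we have $\varphi(b(i))=\varphi(g(i))$ for all $i$ and $\varphi$. As $\bC^*$ separates the points of $C$, we get $b=g$.
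\end{proof}

For $m\ge2$ let $V_m$ be the disjoint union of the cubes $[m]^d$, $d\ge1$. A word over $[m]\cup\set{*}$ containing $*$ determines a \emph{line} $E=\set{e_1,\dots,e_m}\subseteq V_m$, whose $l$-th point $e_l$ is obtained by substituting $l$ for $*$. Distinct lines have at most one common point. The following is proved in \cite{HJ}.

\begin{theorem}[Hales and Jewett]\label{T:HJ}
Given $m$ and $q$, if $d$ is large enough then every $q$-coloring of $[m]^d$ has a monochromatic line.
\end{theorem}

Thus, given finitely many finite colorings of $V_m$, there are infinitely many pairwise disjoint lines that are monochromatic for all of them.

\section{Terms of Abelian algebras}

In this section we give a normal form for the terms of $\bA$, and we define cells.

\begin{definition}
Let $t$ be a term operation of $\bA$ with range $R$. Let $G$ be an Abelian group of permutations of $R$, written additively, the image of $r$ under $g$ being $r+g$. Let $\Lambda$ be a set of maps $A\to G$. The triple $S=(t,G,\Lambda)$ is a \emph{scheme} if, for all $m\ge0$ and all $\lambda_1,\dots,\lambda_m\in\Lambda$,
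\begin{equation}\label{E:Sterm}
t(\vec x)+\sum_{j=1}^m\big(\lambda_j(y_j)-\lambda_j(z_j)\big)
\end{equation}
is a term operation of $\bA$. These operations are the \emph{$S$-terms}. We write $t_S$ for $t$, and $n_S\ge1$ for its arity.

A set $\cS$ of schemes is \emph{complete} if each term operation of $\bA$ is obtained from an $S$-term, with $S\in\cS$, by substituting variables for variables.
\end{definition}

Note that the exponent of $G$ divides $N$. We need Parikh's theorem \cite{Pa}: the set of letter-count vectors of the words of a context-free language is a finite union of \emph{linear sets}
\begin{equation}\label{E:linear}
\setm{\nu_0+m_1\nu_1+\dots+m_l\nu_l}{m_1,\dots,m_l\ge0}\,,
\end{equation}
where the $\nu_i$ are vectors of nonnegative integers, and such a decomposition can be computed from the grammar.

\begin{theorem}\label{T:normal}
There is a finite complete set of schemes, and one can be computed from $\bA$.
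\end{theorem}

\begin{proof}
Call a term \emph{linear} if each of its variables occurs exactly once. It suffices to put linear terms in the required form. The \emph{diagonal} of a linear term $p$ is the map $x\mapsto p(x,\dots,x)$. The \emph{type} of a variable $x$ of $p=p(x,\vec z)$ is
\[
\tau=\setm{(a,a',p(a,\vec c),p(a',\vec c))}{a,a',\vec c\text{ in }A}\subseteq A^4\,.
\]
It determines the range of $p$. By the term condition, $\tau(a,a')=\setm{(r,r')}{(a,a',r,r')\in\tau}$ is an injective partial map of this range into itself. It describes how the value of $p$ changes when $x$ is changed from $a$ to $a'$. The \emph{vector} of $p$ counts the variables of each type.

Consider the grammar whose terminals are the subsets $\tau$ of $A^4$, and whose nonterminals are the triples $(R,d,\tau)$ with $R\subseteq A$ and $d\colon A\to A$. Its productions are $(A,\id,\tau)\to\tau$ and, for each basic operation $f$,
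\[
\big(f(R_1,\dots,R_r),f(d_1,\dots,d_r),\tau\big)\to(R_1,d_1,\tau_1)\cdots(R_r,d_r,\tau_r)\,,
\]
where $\tau_i$ is the set of all $(a,a',u,u')$ for which there are $c_j\in R_j$, $j\ne i$, with
\[
\big(f(c_1,\dots,a,\dots,c_r),f(c_1,\dots,a',\dots,c_r),u,u'\big)\in\tau\,.
\]
Let $\tau_0=\setm{(a,a',a,a')}{a,a'\in A}$. The derivation trees with root $(R,d,\tau_0)$ are exactly the linear terms with range $R$ and diagonal $d$. Indeed, the label of a node records the range and the diagonal of the subterm at that node, and the type of a new variable put in place of this subterm. So for each $d$ we can compute finitely many linear sets whose union is the set of vectors of linear terms with diagonal $d$.

Fix $d$ and one of these linear sets, written as in \eqref{E:linear}. Let $T$ be the set of linear terms with diagonal $d$ and vector in this set. We construct one scheme for all of $T$. Search for $t\in T$ with vector $\nu_0$, and let $R$ be its range. Each member of $T$ shares a type with $t$, so it has range $R$. Let $\Theta$ be the set of types in the support of $\nu_1+\dots+\nu_l$.

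Let $\tau,\tau'\in\Theta$, $r\in R$, and $a,a'\in A$. We claim that some $p\in T$ takes the value $r$ at a tuple in which two distinct variables, of types $\tau$ and $\tau'$, have the values $a$ and $a'$. Take $p\in T$ with disjoint sets $J,J'$ of $\card A^2$ variables each, of types $\tau,\tau'$ respectively, and take a tuple at which $p$ has value $r$. Some $c\in A$ occurs at least $\card A$ times in $J$. Changing these occurrences to $a$, one at a time, gives values $r=r_0,r_1,\dots,r_{\card A}$, each the image of the previous one under $\tau(c,a)$. This map is injective, so $r_j=r$ for some $j\ge1$. We stop there, and then do the same in $J'$. This proves the claim.

By the claim, the maps $\tau(a,a')$ with $\tau\in\Theta$ are permutations of $R$, they commute with each other, and $\tau(a',a'')\circ\tau(a,a')=\tau(a,a'')$. Let $G$ be the group that they generate. Fix $a_0\in A$, put $\lambda_\tau(a)=\tau(a_0,a)$, and let $\Lambda=\setm{\lambda_\tau}{\tau\in\Theta}$. Then $\tau(a,a')=\lambda_\tau(a')-\lambda_\tau(a)$.

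Any $p\in T$ can be written $p(\vec x,\vec y)$, where the $x_i$ have the same types as in $t(\vec x)$, and each $y_j$ has a type $\tau_j\in\Theta$. The terms $p$ and $t$ agree when all variables are equal to $x_1$. Changing first the $x_i$ and then the $y_j$ to their actual values, one at a time, we obtain
\begin{equation}\label{E:normal}
p(\vec x,\vec y)=t(\vec x)+\sum_j\big(\lambda_{\tau_j}(y_j)-\lambda_{\tau_j}(x_1)\big)\,.
\end{equation}
It remains to see that $(t,G,\Lambda)$ is a scheme. We can choose $p$ so that every type of $\Theta$ occurs in \eqref{E:normal} as often as we wish. A summand is removed by setting $y_j=x_1$, and
\[
\lambda(y)-\lambda(z)=\big(\lambda(y)-\lambda(x_1)\big)+(N-1)\big(\lambda(z)-\lambda(x_1)\big)\,.
\]
So every operation \eqref{E:Sterm} is a term operation.
\end{proof}

\begin{notation}
We fix a finite complete set $\cS$ of schemes, and put $n=\max_{S\in\cS}n_S$. Let $S=(t,G,\Lambda)\in\cS$ and $\bC\le\bA^X$. We denote by $G_S(\bC)$ the subgroup of $G^X$ generated by the elements $\lambda(y)-\lambda(z)$, computed pointwise, for $\lambda\in\Lambda$ and $y,z\in C$. The \emph{cell} with \emph{parameters} $\vec c\in C^{n_S}$ is
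\[
[\vec c\,]_S^{\bC}=t(\vec c)+G_S(\bC)\subseteq C\,.
\]
For $s\in C$ and $i\in[n_S]$ we set
\[
\Par_{S,i}(\bC,s)=\setm{c_i}{\vec c\in C^{n_S}\text{ and }s\in[\vec c\,]_S^{\bC}}\,.
\]
\end{notation}

A cell is an orbit of an Abelian group. So it is itself an Abelian group, of exponent dividing $N$, with zero $t(\vec c)$; the sum of $t(\vec c)+g$ and $t(\vec c)+g'$ is $t(\vec c)+g+g'$. Both the elements of a cell and their sums are values of $S$-terms. It follows that cells do not depend on the embedding of $\bC$ into a power of $\bA$, and that a morphism $h\colon\bC\to\bC'$ restricts to a group morphism $[\vec c\,]_S^{\bC}\to[h(\vec c)]_S^{\bC'}$, which is onto if $h$ is onto. A cell of a finite product is the product of the corresponding cells of the factors. We use these facts freely.

\begin{lemma}\label{L:shift}
Let $S\in\cS$ and $\bC\le\bA^X$, and split the variables of $t=t_S$ into two groups. If $t(\vec b,\vec c)=t(\vec a,\vec c)+g$ holds in $\bC$, with $g\in G_S(\bC)$, then $t(\vec b,\vec d)=t(\vec a,\vec d)+g$ for all $\vec d$ in $C$.
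\end{lemma}

\begin{proof}
There are an $S$-term $p$ and a tuple $\vec e$ in $C$ such that $p(\vec x,\vec e)=t(\vec x)+g$ for all $\vec x$. For a constant tuple $\vec e\,'$ we have $p(\vec x,\vec e\,')=t(\vec x)$. Apply the term condition to $p(\vec b,\vec c,\vec e\,')=p(\vec a,\vec c,\vec e)$.
\end{proof}

\section{Exchanging parameters}

\begin{definition}
A finite $\bC\in\QVar\bA$ satisfies the \emph{exchange condition} if the following holds for all $s\in C$ and $S\in\cS$. Whenever $b_i\in\Par_{S,i}(\bC,s)$ for each $i\in[n_S]$, there are $S'\in\cS$ and a tuple $\vec b'$ with entries in $\set{b_1,\dots,b_{n_S}}$ such that $s\in[\vec b']_{S'}^{\bC}$.
\end{definition}

\begin{lemma}\label{L:exchange}
If $\bA$ is dualizable, then every finite $\bC\in\QVar\bA$ satisfies the exchange condition.
\end{lemma}

\begin{proof}
Let $s$, $S=(t,G,\Lambda)$, and the $b_i$ be as in the definition. Let $p$ be an $S$-term in which each $\lambda\in\Lambda$ is used for more than $\card{G_S(\bC)}$ pairs of variables. Even if one pair is prescribed, the sum in \eqref{E:Sterm} can take any value in $G_S(\bC)$. Let $r$ be the arity of $p$, and put $b_j=b_1$ for $n_S<j\le r$. Then for each $j\in[r]$ there is $\vec c^{\,j}\in C^r$ with $j$-th entry $b_j$ and $p(\vec c^{\,j})=s$. Put $\vec c=\vec c^{\,1}$ and $u=p(\vec b)$. We write $p_j(x,\vec y)$ for $p$ with its $j$-th variable displayed first, and a subscript $-j$ means that the $j$-th entry of a tuple is deleted.

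\emph{The test structure.} Let $m>6n^2$ be a multiple of $N$, and let $I=\set0\sqcup V_m$. For disjoint lines $E,E'$ and $0\le l\le m$, put
\[
Z(E,E',l)=\set{0,e_1,\dots,e_l,e'_{l+1},\dots,e'_m}\,.
\]
Let $\bB\le\bC^I$ be generated by the following elements, where $j\in[r]$.
\begin{itemize}
\item For each set $Z=Z(E,E',l)$, the element $x_{j,Z}$ equal to $c_j$ on $Z$ and to $b_j$ elsewhere.
\item For each $i\in V_m$, the entries of the $(r-1)$-tuple $\vec y_{j,i}$ equal to $\vec b_{-j}$ at $0$, to $\vec c^{\,j}_{-j}$ at $i$, and to $\vec c_{-j}$ elsewhere.
\end{itemize}
For a line $E$ let $a_E=p(x_{1,Z},\dots,x_{r,Z})$, where $Z=\set0\cup E$. It is equal to $s$ on $\set0\cup E$ and to $u$ elsewhere. Let $g\in C^I$ be equal to $s$ at $0$ and to $u$ on $V_m$.

\emph{The element $g$ belongs to $B$.} Given $h\in\bB^*$, color $i\in V_m$ by $(h(\vec y_{j,i}))_{j\in[r]}$, and let $L(h)$ be the set of all $a_E$ with $E$ monochromatic. Conditions (1) and (3) of Lemma~\ref{L:ghost} follow from Theorem~\ref{T:HJ}.

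Let $E,E'$ be disjoint monochromatic lines, possibly of different colors. Put $Z_l=Z(E,E',l)$ and fix $j$. For $l\in[m]$ we have
\[
p_j(x_{j,Z_l},\vec y_{j,e'_l})=p_j(x_{j,Z_{l-1}},\vec y_{j,e_l})\,,
\]
because both sides are equal to $s$ at $e_l$ and $e'_l$, and they have the same arguments at every other coordinate. So the elements $\xi_l=h(x_{j,Z_l})$ satisfy $p_j(\xi_l,\vec\gamma')=p_j(\xi_{l-1},\vec\gamma)$, with $\vec\gamma,\vec\gamma'$ independent of $l$. Write $\xi\sim\xi'$ if $p_j(\xi,\vec y)=p_j(\xi',\vec y)$ for all $\vec y$ in $A$ or, equivalently, for some $\vec y$. Then
\[
\xi_l\sim\xi_{l'}\iff\xi_{l-1}\sim\xi_{l'-1}\,,\quad\text{for all $l,l'\in[m]$.}
\]
Two of $\xi_0,\dots,\xi_{\card A}$ are equal, so the sequence is periodic modulo $\sim$, with period at most $\card A$. Since $N$ divides $m$, we get $\xi_0\sim\xi_m$. This holds for each $j$, hence $h(a_E)=h(a_{E'})$.

Any two monochromatic lines are disjoint from a third one, so $h$ is constant on $L(h)$. Choose a cube in which every coloring with $\card A^{r(r-1)}$ colors has a monochromatic line. Let $F$ consist of the entries of the $\vec y_{j,i}$ and of the $a_E$, for $i$ and $E$ in this cube. If $h$ and $h'$ agree on $F$, then $L(h)\cap L(h')\cap F$ is not empty. So condition (2) holds, and $g\in B$.

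\emph{The parameters.} As $\cS$ is complete, there are $S'\in\cS$ and a tuple $\vec d$ of $n_{S'}$ generators such that, with $t'=t_{S'}$ and $H=G_{S'}(\bC)$,
\begin{equation}\label{E:gcell}
g(i)\in t'(\vec d(i))+H\,,\quad\text{for all $i\in I$.}
\end{equation}
Fix a description of each $d_\nu$, either as some $x_{j,Z(E,E',l)}$, in which case we put $\nu$ in a set $J$, or as an entry of some $\vec y_{j,i}$. These descriptions mention at most $2n$ lines and at most $n$ points $i$. On each mentioned line, at most $3n$ points are mentioned or lie on another mentioned line. As $m>6n^2$, there is $l_0\in[m]$ such that this happens to the $l_0$-th point of no mentioned line. Let $Y$ be the set of these $l_0$-th points. Each mentioned set $Z(E,E',l)$ contains exactly one point of $Y$, namely $e_{l_0}$ or $e'_{l_0}$. Accordingly $J$ is the disjoint union of sets $J_e$, for $e\in Y$.

Pick a point $\infty\in V_m$ that is not mentioned and lies on no mentioned line. For $e\in Y$, the tuple $\vec d(e)$ is obtained from $\vec d(\infty)$ by replacing $d_\nu(\infty)$ by $d_\nu(0)$ for all $\nu\in J_e$. Since $g(e)=g(\infty)$, it follows from \eqref{E:gcell} and Lemma~\ref{L:shift} that this replacement adds a fixed element of $H$ to the value of $t'$, whatever the other entries are.

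Put $b'_\nu=d_\nu(\infty)$ for $\nu\in J$, and $b'_\nu=d_\nu(0)$ otherwise. All these elements belong to $\set{b_1,\dots,b_{n_S}}$. The replacements for all $e\in Y$ together turn $\vec b'$ into $\vec d(0)$. Therefore $s=g(0)\in t'(\vec d(0))+H=t'(\vec b')+H$.
\end{proof}

\section{Morphisms on cells}

\begin{definition}
The structure $\bA$ satisfies the \emph{doubling condition} if, for every cell $[\vec c\,]_S^{\bA}$ with $S\in\cS$, with zero $u=t_S(\vec c)$, and for every $v\ne u$ in this cell, there is a morphism $f\colon\bA^3\to\bA$ such that
\begin{equation}\label{E:doubling}
f(v,u,u)=f(u,v,u)\ne f(u,u,u)\,.
\end{equation}
\end{definition}

\begin{lemma}\label{L:doubling}
If $\bA$ is dualizable, then it satisfies the doubling condition.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $O=[\vec c\,]_S^{\bA}$, its zero $u$, and $v\in O\setminus\set u$.

\emph{The test structure.} Let $r=2\card A$. Choose $q>n$ with $q\equiv-1\pmod N$, and put $m=rq$. Let $K=\set{\kappa_1,\dots,\kappa_r}$ and $I=\set0\sqcup K\sqcup V_m$. Split each line $E$ into parts $E_1,\dots,E_r$ of size $q$. We consider two kinds of \emph{systems} of pairwise disjoint \emph{blocks}.
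\begin{itemize}
\item For a line $E$, the system of the $r$ \emph{long} blocks $\set{\kappa_l}\cup E_l$, $l\in[r]$.
\item For $i\in K\cup V_m$, the system whose only member is the \emph{short} block $\set{0,i}$.
\end{itemize}
The maps $I\to A$ that are constant on each block of a given system, and on the complement of their union, form a substructure isomorphic to a finite power of $\bA$. Let $\bB\le\bA^I$ be generated by all these substructures. Write $v_Y$ for the map equal to $v$ on $Y$ and to $u$ elsewhere, and put $a_i=v_{\set{0,i}}$ and $g=v_{\set0}$. The $S$-cell of $\bB$ whose parameters are the constant maps $\overline{c_1},\dots,\overline{c_{n_S}}$ is a subgroup of $O^I$, and it contains $v_Y$ for each block $Y$.

\emph{The element $g$ belongs to $B$.} Let $h\in\bB^*$; on this cell it is a group morphism. Suppose that distinct blocks $Y,Y'$ of one system satisfy $h(v_Y)=h(v_{Y'})\ne h(\overline u)$. Define $f(x,y,z)$ as the value of $h$ at the map equal to $x$ on $Y$, to $y$ on $Y'$, and to $z$ elsewhere. This morphism satisfies \eqref{E:doubling}, which is impossible. Hence $h(v_Y)$ is zero for more than half of the $2\card A$ blocks $Y$ in the system of any line.

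Color $i\in V_m$ by $h(a_i)$, and let $E$ be a monochromatic line, of color $\gamma$. As $N$ divides $q+1$, the block $Y=\set{\kappa_l}\cup E_l$ satisfies
\[
v_Y=a_{\kappa_l}+\sum_{i\in E_l}a_i\,,\qquad\text{hence}\qquad h(v_Y)=h(a_{\kappa_l})-\gamma\,.
\]
So $\gamma=h(a_{\kappa_l})$ for more than half of the indices $l$. Therefore Lemma~\ref{L:ghost} applies, with $F=\setm{a_\kappa}{\kappa\in K}$ and with $L(h)$ the set of all $a_i$ such that $i$ lies on a monochromatic line. Thus $g\in B$.

\emph{The contradiction.} There are $S'=(t',G',\Lambda')\in\cS$, maps $\lambda_j\in\Lambda'$, and generators $d_\nu,y_j,z_j$ such that
\begin{equation}\label{E:gterm}
g=t'(\vec d)+\sum_j\big(\lambda_j(y_j)-\lambda_j(z_j)\big)\,.
\end{equation}
Assign to each of these generators a system from which it comes. From now on we consider only the blocks of these finitely many systems. Pick $\infty\in V_m$ outside all of them, and put $H=G_{S'}(\bA)$. We claim that there are elements $\theta_Y\in H$ such that
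\begin{equation}\label{E:theta}
g(i)=u+\sum_{Y\ni i}\theta_Y\,,\quad\text{for all $i\in I$.}
\end{equation}
We compare \eqref{E:gterm} at $i$ and at $\infty$, where $g(\infty)=u$. The difference $\lambda_j(y_j(i))-\lambda_j(y_j(\infty))$ belongs to $H$; it is constant on each block of the system of $y_j$ and vanishes elsewhere. The same goes for $z_j$. It remains to treat $t'(\vec d(i))$.

For a block $Y$, the \emph{$Y$-replacement} consists in replacing $d_\nu(\infty)$ by the value of $d_\nu$ on $Y$, for all $d_\nu$ assigned to the system of $Y$. The tuple $\vec d(i)$ is obtained from $\vec d(\infty)$ by the $Y$-replacements with $i\in Y$, and these concern disjoint sets of entries. So it suffices to show that each $Y$-replacement adds a fixed element of $H$ to the value of $t'$, whatever the other entries are. Note that $t'(\vec d(i))\in t'(\vec d(\infty))+H$ for all $i\ne0$, since $g(i)=g(\infty)$.

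Let $Y=\set{\kappa_l}\cup E_l$ be long. At most $n$ systems are assigned to the $d_\nu$, and each system other than that of $E$ covers at most one point of $E_l$. As $q>n$, there is $i\in E_l$ such that $\vec d(i)$ is obtained from $\vec d(\infty)$ by the $Y$-replacement alone. So Lemma~\ref{L:shift} applies. Now let $Y=\set{0,i}$ be short. All other blocks containing $i$ are long, and their replacements add elements of $H$. So the $Y$-replacement alone, applied to $\vec d(\infty)$, keeps the value of $t'$ in its $H$-orbit, and again Lemma~\ref{L:shift} applies. This proves \eqref{E:theta}.

The number $\card{Y\setminus\set0}$ is $1$ if $0\in Y$, and is a multiple of $N$ otherwise. Hence
\[
\sum_{Y\ni0}\theta_Y=\sum_{i\ne0}\ \sum_{Y\ni i}\theta_Y\,.
\]
By \eqref{E:theta} each inner sum on the right fixes $u$. So the left side fixes $u$, and $v=g(0)=u$, a contradiction.
\end{proof}

The doubling condition allows a bounded number of morphisms to detect sums of any length.

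\begin{lemma}\label{L:sums}
Assume the doubling condition. Let $O=[\vec c\,]_S^{\bA}$ be a cell with zero $u$, and let $Y$ be a finite nonempty set. There is a set of at most $\card A$ morphisms $f\colon\bA^Y\to\bA$, all in the clone generated by $\Hom(\bA^3,\bA)$, with the following property. If $z\in O^Y$ satisfies $f(z)=f(\overline u)$ for each of them, then $\sum_{x\in Y}z_x$ is the zero of $O$.
\end{lemma}

\begin{proof}
Let $v\in O\setminus\set u$. We construct operations $F_d(x_0,x_1,\dots,x_{2^d})$ in the clone such that changing any one of $x_1,\dots,x_{2^d}$ from $u$ to $v$, in the tuple $\overline u$, gives one and the same value $v_d\ne F_d(\overline u)$. Start with $F_0(x_0,x_1)=x_1$. Given $F_d$, note that it maps $O^{1+2^d}$ into a cell $O_d$ of $\bA$ with zero $F_d(\overline u)$. Let $f$ be given by the doubling condition for $O_d$ and $v_d$. Then we can take
\[
F_{d+1}(x_0,\vec x,\vec x')=f\big(F_d(x_0,\vec x),F_d(x_0,\vec x'),F_d(x_0,\dots,x_0)\big)\,.
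\]

On $O^{1+2^d}$ we have $F_d(z)=\sum_i\varphi_i(z_i)$, for group morphisms $\varphi_i\colon O\to O_d$, and $\varphi_i(v)$ is nonzero for $i\ge1$. If $2^d\ge\card A^{\card A}\card Y$, then $\card Y$ of the indices $i\ge1$ have the same morphism $\varphi_i=\varphi$. Fix $y\in Y$. Substitute the variables $z_x$, $x\in Y$, at these indices, and $z_y$ at all the others. The resulting operation $f_v$ satisfies
\[
f_v(z)=\varphi\Big(\sum_{x\in Y}z_x\Big)+\psi(z_y)\,,\quad\text{for all $z\in O^Y$,}
\]
where $\psi$ is a group morphism. If $z_y=u$ and $f_v(z)=f_v(\overline u)$, it follows that $\sum_xz_x\ne v$. So $\pr_y$ and the $f_v$, for $v\in O\setminus\set u$, are as required.
\end{proof}

\begin{lemma}\label{L:separate}
Assume the doubling condition, and put $k_1=\card A^{n+2}$. Let $\bB\in\QVar\bA$ be finite, and let $\alpha\colon\bB^*\to A$ be a $4$-local map that is not an evaluation. For all $S\in\cS$ and $\vec b\in B^{n_S}$ there is a morphism $y\colon\bB\to\bA^{k_1}$ such that $\alpha(y)\notin y\big([\vec b\,]_S^{\bB}\big)$.
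\end{lemma}

\begin{proof}
As components may be repeated, it is enough to find $y$ with at most $k_1$ components. For $x\in\bB^*$ put $O_x=[x(\vec b)]_S^{\bA}$. If $\alpha(x)\notin O_x$ for some $x$, we take $y=x$. Otherwise $\alpha$ belongs to the finite Abelian group $\prod_xO_x$. The evaluations at elements of $[\vec b\,]_S^{\bB}$ form a subgroup that does not contain $\alpha$. So there are characters $\chi_x\colon O_x\to\mathbb Q/\ZZ$ such that $\chi(z)=\sum_x\chi_x(z_x)$ vanishes on this subgroup, while $\chi(\alpha)\ne0$.

Partition $\bB^*$ according to the pair $(x(\vec b),\chi_x)$. There are at most $\card A^{n+1}$ classes. For each class $Y$, and each $f$ given by Lemma~\ref{L:sums} for $Y$ and the common cell of its members, form the morphism $f\circ(x)_{x\in Y}\colon\bB\to\bA$. Let $y$ have all these morphisms as components. Being $4$-local, $\alpha$ commutes with every morphism $\bA^3\to\bA$, hence with the clone that they generate. So the corresponding component of $\alpha(y)$ is $f((\alpha(x))_{x\in Y})$.

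Suppose that $\alpha(y)=y(a)$ with $a\in[\vec b\,]_S^{\bB}$. Each $f$ is a group morphism on the relevant power of a cell, so Lemma~\ref{L:sums} gives $\sum_{x\in Y}(\alpha(x)-x(a))=0$ for every class $Y$. Since $\chi_x$ depends only on the class of $x$, we get $\chi(\alpha)=\sum_x\chi_x(x(a))=0$, a contradiction.
\end{proof}

\section{Words}

In this section each operation is replaced by its graph, so that all structures become relational. This does not change the morphisms between members of $\QVar\bA$. The notation $\bB\le\bC$ and the word ``generated'' still refer to the original operations.

Let $\bC\in\QVar\bA$ be finite. For a nonempty sequence $z$ in $C$, finite or indexed by $\NN$, let $\red z$ be the word that lists the values of $z$ in order of first occurrence.

\begin{definition}
The structure $P(\bC)$ has as elements the nonempty words over $C$ without repeated letters. Each of its relations consists of the tuples $(\red z_1,\dots,\red z_j)$, where $(z_1,\dots,z_j)$ is in the corresponding relation of $\bC^m$ for some $m\ge1$. We identify the elements of $C$ with the one-letter words.
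\end{definition}

Thus $\red\colon\bC^m\to P(\bC)$ is a morphism, and $\card{P(\bC)}\le(\card C+1)!$. If $r\ge1$ bounds the arities of the relations, then in the definition one can always take $m=\card C^r$. Indeed, deleting or appending a coordinate that repeats an earlier one does not change the words.

\begin{definition}
A \emph{selector} is a map $\iota$ that assigns to each $S\in\cS$ an index $\iota(S)\in[n_S]$. Fix $s\in C$ and a selector $\iota$. A subset of $C$ is \emph{safe} if it is contained in none of the sets $\Par_{S,\iota(S)}(\bC,s)$, $S\in\cS$. A word, or a pair of words, is \emph{safe} if the set of all letters occurring in it is safe. We denote by $U(\bC,s,\iota)$ the set of safe pairs, with the relations induced by $P(\bC)^2$.

The structure $\bC$ satisfies the \emph{word condition} if, for all $s$ and $\iota$ and every safe word $w\in P(\bC)$ beginning with $s$, there is a morphism $h\colon U(\bC,s,\iota)\to\bA$ such that
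\[
h(s,w)\ne h(w,s)\,.
\]
\end{definition}

A surjection $\pi$ from $[\ell]$ or $\NN$ onto $[m]$ is \emph{rigid} if $\min\pi^{-1}(1)<\dots<\min\pi^{-1}(m)$. In this case $\red(z\circ\pi)=\red z$ for all $z\in C^m$. The following is proved in \cite{GR}.

\begin{theorem}[Graham and Rothschild]
Given $j\le m$ and $q$, there is $\ell$ with the following property. For every $q$-coloring of the rigid surjections $[\ell]\to[j]$ there is a rigid surjection $\pi\colon[\ell]\to[m]$ such that the maps $\rho\circ\pi$, with $\rho\colon[m]\to[j]$ a rigid surjection, all have the same color.
\end{theorem}

\begin{corollary}\label{C:canonical}
Given $C$, $m$, and $q$, there is $\ell$ such that for every map $\chi\colon C^\ell\to[q]$ there is a rigid surjection $\pi\colon[\ell]\to[m]$ for which $\chi(z\circ\pi)$, $z\in C^m$, depends only on $\red z$. The same holds with $\NN$ in place of $[\ell]$.
\end{corollary}

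\begin{proof}
Each $z\in C^m$ is of the form $(\red z)\circ\rho$, where $\rho\colon[m]\to[j]$ is a rigid surjection. Color a rigid surjection $\sigma\colon[\ell]\to[j]$ by the map $C^j\to[q]$, $w\mapsto\chi(w\circ\sigma)$, and apply the theorem successively for $j=1,\dots,m$. For the last assertion, compose with a rigid surjection $\NN\to[\ell]$.
\end{proof}

\begin{lemma}\label{L:word}
If $\bA$ is dualizable, then every finite $\bC\in\QVar\bA$ satisfies the word condition.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $s$, $\iota$, and $w$. Put $U=U(\bC,s,\iota)$ and $m=\card C^r$, with $r$ as above. Let $\ell$ be given by Corollary~\ref{C:canonical} for $q=(\card A+1)^{2\card{P(\bC)}}$. Let $\bB\le\bC^\ell\times\bC^\NN$ be generated by
\[
D=\setm{(x,y)\in C^\ell\times C^\NN}{(\red x,\red y)\in U}\,.
\]
Then $\overline s\notin B$. Otherwise $\overline s\in[\vec d\,]_S^{\bB}$ for some $S\in\cS$ and some tuple $\vec d$ in $D$. Projecting to each coordinate, we find that all values of $d_{\iota(S)}$ lie in $\Par_{S,\iota(S)}(\bC,s)$, contrary to $d_{\iota(S)}\in D$. We obtain a contradiction by applying Lemma~\ref{L:ghost} with $g=\overline s$.

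Let $h\in\bB^*$. Call a rigid surjection $\pi\colon\NN\to[m]$ \emph{good} for $h$ if $h(x,z\circ\pi)$, for $(x,z\circ\pi)\in D$, depends only on $x$ and $\red z$. We then denote this value by $h_\pi(x,\red z)$. Put
\[
L(h)=\setm{(\overline s,z\circ\pi)}{\pi\text{ is good for }h,\ z\in C^m,\ \red z=w}\,,
\]
and let $F$ be the set of elements of $D$ of the form $(x,\overline s)$.

Given finitely many $h$, color $y\in C^\NN$ by the corresponding partial maps $x\mapsto h(x,y)$, defined when $(x,y)\in D$. Corollary~\ref{C:canonical} yields a surjection that is good for all of them, so condition (1) holds. Condition (3) is clear for the coordinates in $[\ell]$. For a coordinate $i\in\NN$, take a rigid surjection $\pi$ with $\pi(i)=1$. Then $(z\circ\pi)(i)$ is the first letter of $\red z$. So $\pi$ is good for $\varphi\circ\pr_i$, and $(z\circ\pi)(i)=s$ when $\red z=w$.

To prove (2), let $h,h'$ agree on $F$, and let $\pi,\pi'$ be good for them. Color $x\in C^\ell$ by the pair of partial maps $h_\pi(x,-)$ and $h'_{\pi'}(x,-)$ on $P(\bC)$. By the choice of $\ell$ there is a rigid surjection $\rho\colon[\ell]\to[m]$ such that
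\[
\widehat h(\red z_1,\red z_2)=h(z_1\circ\rho,z_2\circ\pi)\,,\qquad
\widehat h'(\red z_1,\red z_2)=h'(z_1\circ\rho,z_2\circ\pi')
\]
are well-defined maps $U\to A$. By the choice of $m$, each tuple in a relation of $U$ lifts to a tuple in the corresponding relation of $\bC^m\times\bC^m$. Hence $\widehat h$ and $\widehat h'$ are morphisms, and neither of them separates $(s,w)$ from $(w,s)$. Taking $z\in C^m$ with $\red z=w$, we get
\[
h_\pi(\overline s,w)=\widehat h(s,w)=\widehat h(w,s)=h(z\circ\rho,\overline s)\,,
\]
and likewise $h'_{\pi'}(\overline s,w)=h'(z\circ\rho,\overline s)$. These values are equal because $(z\circ\rho,\overline s)\in F$. This is condition (2).
\end{proof}

The next lemma goes in the other direction. Its point is that $k$ does not depend on $\bB$.

\begin{lemma}\label{L:chain}
Let $\bC\le\bA^e$ satisfy the word condition, let $s\in C$, and let $\iota$ be a selector. Let $\bB\in\QVar\bA$ be finite and let $\alpha\colon\bB^*\to A$ be $k$-local, where $k\ge2e+2\card{P(\bC)}$. Denote by $X$ the set of all morphisms $x\colon\bB\to\bC$ with $\alpha(x)=s$. Then there is $b\in B$ such that $\setm{x(b)}{x\in X}$ is not safe.
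\end{lemma}

\begin{proof}
Suppose that all these sets are safe; in particular $X$ is not empty. Write $X=\set{x_1,\dots,x_m}$ and $U=U(\bC,s,\iota)$. For $j\in[m]$ consider the morphism
\[
p_j\colon\bB\to P(\bC)\,,\qquad b\mapsto\red(x_1(b),\dots,x_j(b))\,.
\]
As $p_m(b)$ is always safe, $(p_j,p_m)$ and $(p_m,p_j)$ are morphisms $\bB\to U$.

Let $h\colon U\to\bA$ be a morphism and let $j<m$. There is $b\in B$ whose evaluation agrees with $\alpha$ on $x_1$, $x_{j+1}$, $h\circ(p_j,p_m)$, and $h\circ(p_{j+1},p_m)$. Then $x_{j+1}(b)=s=x_1(b)$, so $p_{j+1}(b)=p_j(b)$. Hence $\alpha(h\circ(p_j,p_m))=\alpha(h\circ(p_{j+1},p_m))$. The same argument applies to the second coordinate, and we obtain
\begin{equation}\label{E:chain}
\alpha\big(h\circ(p_1,p_m)\big)=\alpha\big(h\circ(p_m,p_m)\big)=\alpha\big(h\circ(p_m,p_1)\big)\,.
\end{equation}

For each safe word $w$ beginning with $s$, choose a morphism $h_w$ as in the word condition. There is $b\in B$ whose evaluation agrees with $\alpha$ on $x_1$ and on all the morphisms $h_w\circ(p_1,p_m)$ and $h_w\circ(p_m,p_1)$. Then $p_1(b)=s$, and $w=p_m(b)$ is a safe word beginning with $s$. Now \eqref{E:chain} gives $h_w(s,w)=h_w(w,s)$, a contradiction.
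\end{proof}

\section{Main}

Recall that $\cS$ is a finite complete set of schemes, of arity at most $n$. With $a=\card A$, we set
\[
k_1=a^{n+2}\,,\quad k_2=\card\cS\, n^nk_1\,,\quad k_3=k_2\,a^{k_2}\,2^{a^{k_2}}\,,\quad k=2k_3+2(a^{k_3}+1)!\,.
\]

\begin{theorem}\label{T:main}
Let $\bA$ be a finite Abelian structure of finite signature. The following statements are equivalent.
\begin{enumerate}
\item $\bA$ is dualizable.
\item $\bA$ satisfies the doubling condition, and every finite member of $\QVar\bA$ satisfies the exchange condition and the word condition.
\item $\bA$ satisfies the doubling condition, and every substructure of $\bA^{k_3}$ satisfies the exchange condition and the word condition.
\item The $k$-ary compatible relations dualize $\bA$.
\end{enumerate}
There is an algorithm that, given $\bA$, computes a suitable $\cS$ and $k$ and decides whether these statements hold.
\end{theorem}

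\begin{proof}
Lemmas~\ref{L:exchange}, \ref{L:doubling}, and~\ref{L:word} show that (1) implies (2). Trivially (2) implies (3), and (4) implies (1).

Assume (3). By Lemma~\ref{L:compact}, to prove (4) it suffices to derive a contradiction from a finite $\bB\in\QVar\bA$ and a $k$-local map $\alpha\colon\bB^*\to A$ that is not an evaluation.

Let $S\in\cS$. We claim that there is $\iota(S)\in[n_S]$ such that, for every $b\in B$, some morphism $y\colon\bB\to\bA^{k_2}$ satisfies
\begin{equation}\label{E:blocked}
y(b)\notin\Par_{S,\iota(S)}\big(y(\bB),\alpha(y)\big)\,.
\end{equation}
If not, there are $b_1,\dots,b_{n_S}\in B$ such that $y(b_i)\in\Par_{S,i}(y(\bB),\alpha(y))$ for all $i$ and all $y$. There are at most $\card\cS\,n^n$ pairs $(S',\vec b')$, where $S'\in\cS$ and $\vec b'$ is an $n_{S'}$-tuple with entries among the $b_i$. Combining the morphisms given by Lemma~\ref{L:separate} for these pairs, we get $y\colon\bB\to\bA^{k_2}$ such that
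\[
\alpha(y)\notin y\big([\vec b']_{S'}^{\bB}\big)=[y(\vec b')]_{S'}^{y(\bB)}\,,\quad\text{for all such $(S',\vec b')$.}
\]
This contradicts the exchange condition for $y(\bB)$, which embeds into $\bA^{k_3}$. The claim follows, and it defines a selector $\iota$.

Let $(\bC_1,s_1),\dots,(\bC_l,s_l)$ be the distinct pairs $(y(\bB),\alpha(y))$, for $y\colon\bB\to\bA^{k_2}$. Then $1\le l\le a^{k_2}2^{a^{k_2}}$. Put $\bC=\bC_1\times\dots\times\bC_l$ and $s=(s_1,\dots,s_l)$. We have $\bC\le\bA^e$ with $e=k_2l\le k_3$, so $\bC$ satisfies the word condition. Let $X$ be the set of all morphisms $x\colon\bB\to\bC$ with $\alpha(x)=s$. Every $y\colon\bB\to\bA^{k_2}$ is one of the $l$ components of some $x\in X$. Moreover the $j$-th projection maps $\Par_{S,i}(\bC,s)$ into $\Par_{S,i}(\bC_j,s_j)$. So \eqref{E:blocked} shows that $\setm{x(b)}{x\in X}$ is safe for every $b\in B$. This contradicts Lemma~\ref{L:chain}, and (4) is proved.

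Finally $\cS$ can be computed by Theorem~\ref{T:normal}. Once this is done, (3) is a statement about finitely many explicit finite structures, and it can be checked by exhaustive search.
\end{proof}

When there are no operations, one test structure is enough.

\begin{corollary}\label{C:relational}
Let $\bA$ be a relational structure of finite signature with $a$ elements, and put $\bC=\bA^a$. Then $\bA$ is dualizable if and only if, for every $w\in P(\bC)$ of length at least $2$, with first letter $s$, some morphism
\[
P(\bC)^2\setminus\set{(s,s)}\to\bA
\]
separates $(s,w)$ from $(w,s)$. In this case the relations of arity $2a+2(a^a+1)!$ dualize $\bA$.
\end{corollary}

\begin{proof}
Take for $\cS$ the single scheme with $t(x)=x$ and trivial group. A set is then safe exactly when it has an element other than $s$. So the stated condition is the word condition for $\bC$, and it is necessary by Lemma~\ref{L:word}.

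Conversely, assume it and put $k'=2a+2(a^a+1)!$. Let $\bB\in\QVar\bA$ be finite, with $\bB^*$ not empty, and let $\alpha\colon\bB^*\to A$ be $k'$-local. Let $s\in A^a$ list the values of $\alpha$, possibly with repetitions. Lemma~\ref{L:chain} gives $b\in B$ such that $x(b)=s$ for all $x\in X$. Each $h\in\bB^*$ is a component of some $x\in X$, so $\alpha(h)=h(b)$. We conclude by Lemma~\ref{L:compact}.
\end{proof}

\begin{remark}
Let $\bA$ be an affine algebra of finite signature. For each unary term $d$, take the scheme formed by $d(x)+y-z$, the group of all translations, and the group endomorphisms that occur as coefficients in terms. These schemes form a complete set, and every cell of a structure $\bC$ is the whole of $C$. So the exchange condition is trivial and no set is safe, while $f=x+y-z$ gives the doubling condition. We recover the dualizability theorem of \cite{G,KS}.
\end{remark}

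\begin{remark}
Each of the three conditions fails in some very small structure.

The algebra $\alg{\ZZ_4;2x+2y}$ has a complete set of schemes with trivial groups, given by the terms $x$, $2x$, and $t(x,y)=2x+2y$. Here $2=t(0,1)=t(1,0)$, whereas $\set0$ is a subalgebra. So the exchange condition fails for $s=2$ and $b_1=b_2=0$.

For $\bA=\alg{\ZZ_2;x+y+z,\le}$, a morphism $\bA^3\to\bA$ is affine and isotone, hence a constant or a projection. So the doubling condition fails.

For $\bA=\alg{\set{0,1};\set{(0,0),(0,1),(1,0)}}$, take $\bC=\bA$, $s=0$, and $w=01$. The sequences $010$ and $001$ show that $(s,w)$ and $(w,s)$ are loops, so every morphism sends both of them to $0$. Thus the word condition fails.
\end{remark}

We end with a family of dualizable algebras. An \emph{Alexander quandle} is an algebra $\alg{A;*}$ where $A$ is an Abelian group, $\varphi$ is an automorphism of it, and $x*y=\varphi(x)+(1-\varphi)(y)$. If $1-\varphi$ is not injective, it has a two-element subalgebra on which $*$ is a projection, so it lies in no congruence-modular variety.

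\begin{corollary}
Every finite Alexander quandle is dualizable.
\end{corollary}

\begin{proof}
Put $\psi=1-\varphi$. The map $R_y\colon x\mapsto x*y$ is a permutation, with inverse $R_y^{N-1}$, and $R_x^jR_yR_z^{-1}R_x^{-j}(x)=x+\varphi^j\psi(y-z)$. So $t(x)=x$, the group of translations, and $\Lambda=\setm{\varphi^j\psi}{j\ge0}$ form a scheme $S$. The set $\set S$ is complete, by induction on terms and the identity
\[
(x+g)*(y+g')=x+\psi(y-x)+\varphi(g)+g'-\varphi(g')\,.
\]
The exchange condition is trivial as $n_S=1$, and $f=x+y-z$ gives the doubling condition.

The cells of a finite $\bC\in\QVar\bA$ partition $C$, and $x*y$ lies in the cell of $x$. A set is safe exactly when it is not contained in the cell $O$ of $s$. If $\psi$ is bijective, then its inverse is a polynomial in $\varphi$, so $O=C$ and no word is safe. Otherwise pick $c\ne0$ in the kernel of $\psi$; then $x*y=x$ on $\set{0,c}$. Put $h(w_1,w_2)=0$ if all letters of $w_1$ belong to $O$, and $h(w_1,w_2)=c$ otherwise. For $z,z'\in C^m$, the sequence $z*z'$ has all its values in $O$ if and only if $z$ has. So $h$ is a morphism, and it separates $(s,w)$ from $(w,s)$ for every safe word $w$. Hence the word condition holds, and Theorem~\ref{T:main} applies.
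\end{proof}

\end{document}
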